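\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathcal P}
\newcommand{\En}{\mathcal E}
\newcommand{\Op}{\mathcal O}
\newcommand{\We}{\mathcal W}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\nab}{\nabla}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\avg}{avg}

\begin{document}
\title[Lipschitz Changes of Variables and Bounded Perturbations]{Lipschitz Changes of Variables and\\ Bounded Perturbations of Log-concave Measures}
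\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Holley--Stroock perturbation principle fails for Lipschitz changes of variables. For all large $n$, there is a smooth perturbation of the standard Gaussian measure on $\R^n$, of size $n^{-c}$ in $L^\infty$, that is not an $n^{c}$-Lipschitz image of a standard Gaussian measure of any dimension, finite or infinite. This answers a question of Neeman. Conversely, every bounded measurable perturbation of a uniformly log-concave measure on $\R^n$ is a Lipschitz image of the Gaussian measure on $\R^{n+1}$, with a constant that is polynomial in $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma_n$ be the standard Gaussian measure on $\R^n$. Caffarelli \cite{Caf} proved that if $e^{-V(x)}\,dx$ is a probability measure and $V-\lambda|x|^2/2$ is convex for some $\lambda>0$, then the optimal transport map $T$ from $\gamma_n$ to $e^{-V(x)}\,dx$ satisfies
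\begin{equation}\label{eq:caff}
\Lip(T)\le \lambda^{-1/2}.
\end{equation}
Through such a map, the target inherits the log-Sobolev and isoperimetric inequalities of $\gamma_n$, as well as lower bounds on all the eigenvalues of its weighted Laplacian \cite{Mil}. The optimality of $T$ plays no role in these applications. To transfer a dimension-free inequality, one does not even need the source and the target to have the same dimension, and Mikulincer and Shenfeld \cite{MS} have exploited this by taking the Wiener space as the source.

The inequalities just listed share a second feature. When a measure $\mu$ is replaced by $e^{-q}\mu$ with $q$ bounded, their constants change by a factor that depends only on $\|q\|_{L^\infty}$. For the log-Sobolev inequality, this is the perturbation principle of Holley and Stroock \cite{HS}. One is led to ask whether this stability is itself produced by a change of variables:

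\smallskip
\emph{Is every probability measure $e^{-q}\gamma_n$ a Lipschitz image of a Gaussian measure, with a Lipschitz constant that depends only on $\|q\|_{L^\infty(\R^n)}$?}
\smallskip

The answer is positive for $n=1$, by results of Bobkov \cite{Bob} and of Colombo, Figalli, and Jhaveri \cite{CFJ}, and for radial $q$ \cite{CFJ}. Dimension-free bounds are also known under regularity assumptions on $q$. Compactly supported semiconvex perturbations are treated in \cite{CFJ}. Using the heat flow map of Kim and Milman \cite{KM}, Neeman \cite{Nee} treated bounded semiconvex perturbations, and Fathi, Mikulincer, and Shenfeld \cite{FMS} treated Lipschitz ones. Gw\'o\'zd\'z \cite{Gwo} recently obtained the latter result for the optimal map. For merely bounded $q$, it is shown in \cite{CFJ} that the optimal map does not obey the estimate $\|\nab T-\Id\|_{L^\infty}\le C\|q\|_{L^\infty}$ when $n\ge2$. This says nothing about other maps, and the question above, for maps from $\R^n$ to $\R^n$, is posed as an open problem at the end of \cite{Nee}.

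In this paper, we give a negative answer, which holds for all maps and for Gaussian sources of all dimensions. We write $\Prob(X)$ for the set of probability measures on $X$, and $\Var(\mu)$ for the trace of the covariance matrix of $\mu\in\Prob(\R^n)$. Our main result reads as follows.

\begin{theorem}\label{thm:main}
There exists a universal constant $n_0$ with the following property. Let $n\ge n_0$, and let $\mu\in\Prob(\R^n)$ be absolutely continuous with $n\le\Var(\mu)<\infty$. Then, there exists $q\in C^\infty(\R^n)$ with $e^{-q}\mu\in\Prob(\R^n)$ and
\[
\|q\|_{L^\infty(\R^n)}\le n^{-1/500}
\]
such that, for all $N\in\N\cup\{\infty\}$, every map $F:\R^N\to\R^n$ with $F_\#\gamma_N=e^{-q}\mu$ satisfies\footnote{By $\gamma_\infty$ we mean the product Gaussian measure on $\R^\infty$. In this case, $\Lip(F)$ is taken along the Cameron--Martin space: it is the least $L$ such that, for each $v\in\ell^2$, $|F(x+v)-F(x)|\le L|v|$ for $\gamma_\infty$-a.e.\ $x$.}
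\[
\Lip(F)> n^{1/500}.
\]
\end{theorem}

The theorem applies to $\mu=\gamma_n$ and to every isotropic log-concave measure. When $\mu=\gamma_n$, the log-Sobolev constant of $e^{-q}\gamma_n$ and all of its eigenvalues agree with the Gaussian ones up to a factor $1+o(1)$. More generally, no inequality that is stable under bounded perturbations can detect the obstruction, so no such inequality characterizes Lipschitz images of Gaussian measures up to dimension-free constants. In infinite dimensions, the obstruction is qualitative.

\begin{corollary}\label{cor:wiener}
For every $\ep>0$, there exists a continuous function $q:\R^\infty\to[-\ep,\ep]$ with $e^{-q}\gamma_\infty\in\Prob(\R^\infty)$ such that no map $F:\R^\infty\to\R^\infty$ with $\Lip(F)<\infty$ takes $\gamma_\infty$ to $e^{-q}\gamma_\infty$.
\end{corollary}

Theorem~\ref{thm:main} leaves open whether, in a fixed dimension $n\ge2$, a Lipschitz change of variables exists at all. A bi-Lipschitz one need not exist, since Burago and Kleiner \cite{BK} and McMullen \cite{McM} found densities, bounded away from zero and infinity, that are not Jacobians of bi-Lipschitz maps. We prove that this difficulty disappears if the source has one extra variable. We begin with the cube. Set $I:=[-1,1]$, and let $\pi:I^{n+1}\to I^n$ be the projection that forgets the last coordinate.

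\begin{theorem}\label{thm:cube}
Let $\mu\in\Prob(I^{n+1})$ and $\nu\in\Prob(I^n)$ have densities with values in $[1/A,A]$ with respect to the uniform probability measures. Then, there exists $F:I^{n+1}\to I^n$ such that $F_\#\mu=\nu$, $F=\pi$ on $\partial I^{n+1}$, and
\[
\Lip(F)\le CA^{13}n^5,
\]
where $C$ is a universal constant.
\end{theorem}

Gluing together maps of this kind, we deduce an upper bound in the setting of Caffarelli's theorem.

\begin{theorem}\label{thm:upper}
Let $n\ge2$ and $\lambda>0$. Let $V:\R^n\to\R\cup\{\infty\}$ be such that $V-\lambda|x|^2/2$ is convex, and let $q:\R^n\to\R$ be a bounded Borel function. Assume that $e^{-V(x)}\,dx,\,e^{-V(x)-q(x)}\,dx\in\Prob(\R^n)$. Then, there exists $F:\R^{n+1}\to\R^n$ that takes $\gamma_{n+1}$ to $e^{-V(x)-q(x)}\,dx$ and satisfies
\[
\Lip(F)\le n^{C}\lambda^{-1/2},
\]
where $C$ depends only on an upper bound for $\|q\|_{L^\infty(\R^n)}$.
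\end{theorem}

Thus, the best Lipschitz constant that serves all perturbations of $\gamma_n$ with $\|q\|_{L^\infty}\le1$ is finite and lies between two positive powers of $n$, for every source dimension $N\ge n+1$. We have not optimized the exponents. Nor do we address whether, for fixed $n$, a noninjective map can do without the extra variable.

Let us outline the proof of Theorem~\ref{thm:main}. From \cite{BK,McM} we borrow the idea that oscillations of the density along thin stripes force a map to stretch more and more at finer and finer scales. That idea was extended to maps with finitely many sheets in \cite{DKK} and to sums of Jacobians in \cite{Tak}. In our setting it cannot suffice, as Theorem~\ref{thm:cube} shows: where the differential of $F$ is almost degenerate, $F$ can produce any pattern at no cost. The new ingredient is that, in high dimension, degeneracy has a cost as well. Outside a set of very small measure, $F$ is nondegenerate in many coordinate directions. Hence, if $F$ collapses the direction normal to the stripes on a substantial set, then tilting that direction by an angle $\theta$ increases the average stretch to first order in $\theta$, while losing only $O(\theta^2)$. We construct a bounded energy that increases by a fixed amount at each scale, either through oscillation or through tilting, and this is a contradiction.

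\section{Preliminaries}\label{sec:prelim}

We collect here some facts from Gaussian analysis (see \cite{Bog}) and two results on transport maps. Throughout, $|\cdot|$ is the Euclidean norm of a vector or the Hilbert--Schmidt norm of a tensor. Unless otherwise stated, $N$ is finite, and we use the following notation:
\[
\begin{array}{ll}
\gamma & \text{the measure }\gamma_N\text{ on the source space }\R^N\\
\|\cdot\|_2 & \text{the norm of }L^2(\gamma)\\
\|Z\|_{1,2} & (\|Z\|_2^2+\|\nab Z\|_2^2)^{1/2}\\
a\wedge b & (a\otimes b-b\otimes a)/\sqrt2,\text{ so that }|a\wedge b|^2=|a|^2|b|^2-\ip ab^2\\
W_2 & \text{the quadratic Wasserstein distance.}
\end{array}
\]

The adjoint of the gradient in $L^2(\gamma)$ is $\nab^*Z=\ip xZ-\operatorname{div}Z$, and $\|\nab^*Z\|_2\le\|Z\|_{1,2}$. Therefore, if $f$ is Lipschitz and $Z$ is a vector field,
\begin{equation}\label{eq:ibp1}
\Big|\int\ip{\nab f}{Z}\,d\gamma\Big|\le\|f\|_2\|Z\|_{1,2}.
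\end{equation}
If $f$ and $g$ are Lipschitz and $Z$ is a field of antisymmetric matrices, then
\begin{equation}\label{eq:ibp2}
\Big|\int\ip{\nab f\wedge\nab g}{Z}\,d\gamma\Big|\le\sqrt2\,\Lip(g)\|f\|_2\|Z\|_{1,2}.
\end{equation}
Indeed, we may assume that $g$ is smooth. Denoting the columns of $Z$ by $Z_j$, the symmetry of $D^2g$ gives $\nab^*(\sum_j\partial_jg\,Z_j)=\sum_j\partial_jg\,\nab^*Z_j$, and \eqref{eq:ibp2} follows from the Cauchy--Schwarz inequality. This is a form of the classical weak continuity of minors that does not depend on $N$.

Let $P_tf(x)=\int f(e^{-t}x+\sqrt{1-e^{-2t}}\,y)\,d\gamma(y)$ be the Ornstein--Uhlenbeck semigroup. Then, $\Lip(P_tf)\le e^{-t}\Lip(f)$. For scalar $f$, Gaussian integration by parts and Bessel's inequality give
\begin{equation}\label{eq:OU}
|D^2P_tf|\le e^{-2t}\min\bigg\{\frac{\Lip(f)}{\sqrt{1-e^{-2t}}},\ \frac{2\|f\|_{L^\infty}}{1-e^{-2t}}\bigg\}.
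\end{equation}
Since $N$ is unbounded, we cannot argue by compactness. We rely instead on the following square function estimate, in the spirit of \cite{Dor}.

\begin{lemma}\label{lem:scale}
Let $\ep\in(0,1)$, and let $F:\R^N\to\R^n$ be $1$-Lipschitz. Then, there exists a smooth $1$-Lipschitz map $G:\R^N\to\R^n$ such that
\[
\|D^2G\|_2\le e^{n/\ep^2}\qquad\text{and}\qquad\|F-G\|_2\,(1+\|D^2G\|_2)\le2\ep.
\]
\end{lemma}

\begin{proof}
Let $F=\sum_kF^{(k)}$ be the Hermite expansion of $F$, so that $\sum_kk\|F^{(k)}\|_2^2=\|\nab F\|_2^2\le n$. We have
\[
\int_0^\infty\bigg(\frac{\|F-P_tF\|_2^2}{t}+t\|D^2P_tF\|_2^2\bigg)\frac{dt}t
\le\sum_{k\ge1}\|F^{(k)}\|_2^2\int_0^\infty\bigg(\frac{(1-e^{-kt})^2}{t^2}+k^2e^{-2kt}\bigg)dt.
\]
The last integral equals $(2\log2+1/2)k\le2k$. Hence, there is $t\in[e^{-2n/\ep^2},1]$ with $\|F-P_tF\|_2\le\ep\sqrt t$ and $\|D^2P_tF\|_2\le\ep/\sqrt t$. Take $G=P_tF$.
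\end{proof}

We will also use equidistribution. If $k_1,\dots,k_m\in\R^n$ are linearly independent over $\mathbb Q$, $\Phi$ is a continuous function on $(\R/2\pi\mathbb Z)^m$ with mean $\overline\Phi$, and $f\in L^1(\R^n)$, then
\begin{equation}\label{eq:weyl}
\lim_{\lambda\to\infty}\int_{\R^n}\Phi(\lambda\ip{k_1}y,\dots,\lambda\ip{k_m}y)f(y)\,dy=\overline\Phi\int_{\R^n}f(y)\,dy.
\end{equation}
For trigonometric polynomials, this is the Riemann--Lebesgue lemma, and the general case follows by uniform approximation.

The next two results are needed only for Theorem~\ref{thm:upper}. The first is \cite[Theorem~1.2]{CFJ}. The second comes from the construction in \cite{KM}; see \cite[Lemma~3.2]{Nee}.

\begin{theorem}\label{thm:1D}
Let $V:\R\to\R\cup\{\infty\}$ be convex and $q:\R\to\R$ be bounded, with $e^{-V}dx,\,e^{-V-q}dx\in\Prob(\R)$. The increasing map $T$ from the first measure to the second satisfies $|\log T'|\le2\|q\|_{L^\infty(\R)}$ a.e.\ in $\{V<\infty\}$.
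\end{theorem}

\begin{theorem}\label{thm:heat}
Let $f\gamma_n\in\Prob(\R^n)$, with $f$ Lipschitz and bounded away from zero and infinity. If $D^2\log P_tf\le\vartheta(t)\Id$ for all $t>0$, with $\vartheta$ integrable, then there exists $T:\R^n\to\R^n$ such that $T_\#\gamma_n=f\gamma_n$ and $\Lip(T)\le\exp\int_0^\infty\vartheta(t)\,dt$.
\end{theorem}

\section{Nondegeneracy of Lipschitz Maps in High Dimension}\label{sec:nondeg}

In this section and the next, we set
\[
\de:=n^{-1/500},
\]
we assume that $n$ is larger than a universal constant, and we denote universal constants by $C$. We call $F=(F_1,\dots,F_n):\R^N\to\R^n$ \emph{admissible} if
\[
\Lip(F)\le1\qquad\text{and}\qquad\Var(F_\#\gamma)\ge\de^2n/2.
\]
By the Poincar\'e inequality, the differential of an admissible map is large on average. We first show that it is large outside a very small set.

\begin{lemma}\label{lem:noncollapse}
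If $F$ is admissible, then
\[
\gamma\bigg(\bigg\{\frac1n\sum_{i=1}^n|\nab F_i|<\frac{\de^2}8\bigg\}\bigg)\le4e^{-\de^2\sqrt n/48}.
\]
\end{lemma}

\begin{proof}
We may assume that $\int F\,d\gamma=0$. Set $U:=\int_0^\infty P_tF\,dt$. Then, $\nab^*\nab U_i=F_i$ and $\Lip(U)\le1$. Moreover, integrating \eqref{eq:OU}, we find that $|\sum_iv_iD^2U_i|\le|v|$ for all $v\in\R^n$. Let $\tilde F$ be the composition of $F$ with the nearest point projection onto the closed ball of radius $2\sqrt n$ centered at the origin, and define
\[
Z:=\sum_{i=1}^n\tilde F_i\nab U_i.
\]
We have $|Z|\le2\sqrt n$ and
\[
|\nab Z|\le\Big|\sum_i\nab U_i\otimes\nab\tilde F_i\Big|+\Big|\sum_i\tilde F_iD^2U_i\Big|\le3\sqrt n.
\]
So, for $s:=1/(6\sqrt n)$, the map $x\mapsto x-sZ(x)$ is a bi-Lipschitz homeomorphism of $\R^N$. We change variables in the Gaussian integral (cf.\ \cite{Ram}) and use that $\log\det(\Id+M)\ge\tr M-|M|^2$ when $|M|\le1/2$:
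\[
1=\int\det(\Id-s\nab Z)\,e^{s\ip xZ-s^2|Z|^2/2}\,d\gamma\ge e^{-\frac14-\frac1{18}}\int e^{s\nab^*Z}\,d\gamma.
\]
Hence, $\nab^*Z\le\de^2n/8$ outside a set of measure $2e^{-\de^2\sqrt n/48}$.

The Poincar\'e inequality, applied to $F$ and to $|F|$, gives
\[
\frac{4\de^2n}{9}\le\frac{\de^2n}2-1\le\Big(\int|F|\,d\gamma\Big)^2\le n.
\]
By Gaussian concentration, $\de\sqrt n/2\le|F|<2\sqrt n$ outside a set of measure $2e^{-\de^2n/72}$. At almost every point outside the two exceptional sets,
\[
\sum_i|\nab F_i|\ge\sum_i\ip{\nab F_i}{\nab U_i}=|F|^2-\nab^*Z\ge\frac{\de^2n}8.\qedhere
\]
\end{proof}

We now introduce the energy. For $a,b\in\R^N$, let
\[
H(a,b):=\sqrt{|a|^2+|a\wedge b|^2}+|a\wedge b|.
\]
Each of the two summands is convex in $a$ and convex in $b$. Also, $|a|\le H(a,b)$, and $H(a,b)\le3|a|$ if $|b|\le1$. For $c>0$, both $H(ca,b)$ and $H(a,cb)$ are at most $\max\{1,c\}H(a,b)$. Given a $1$-Lipschitz map $F:\R^N\to\R^n$, a weight $w:\R^n\to[0,\infty)$, and unit vectors $\xi,\zeta\in\R^n$, we define
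\begin{equation}\label{eq:energy}
\En(F,w,\xi,\zeta):=\int H\big(\nab\ip\xi F,\nab\ip\zeta F\big)\,w(F)\,d\gamma\le3\int w(F)\,d\gamma.
\end{equation}
For $\theta\in(0,1)$, a \emph{$\theta$-tilt} of $(\xi,\zeta)$ is one of the $4n$ pairs
\[
\bigg(\frac{\xi\pm\theta e_i}{|\xi\pm\theta e_i|},\zeta\bigg),\qquad\bigg(\xi,\frac{\zeta\pm\theta e_i}{|\zeta\pm\theta e_i|}\bigg),\qquad i=1,\dots,n.
\]
The next lemma says that if no tilt increases the energy appreciably, then $F$ is nondegenerate in the directions $\xi$ and $\zeta$.

\begin{lemma}\label{lem:tilt}
Let $F$ be admissible, and let $0\le w\le\exp(\de^{-220})$ be a Borel weight such that $m:=w(F)\gamma$ has mass at most $3$. Let $\theta\in[\de^{28},\de^4]$, and suppose that no $\theta$-tilt of $(\xi,\zeta)$ increases $\En(F,w,\xi,\zeta)$ by more than $\theta^2$. Then, $a:=\nab\ip\xi F$ and $b:=\nab\ip\zeta F$ satisfy
\[
m(\{|a|\le\theta^2\})\le\frac{C\theta}{\de^2}\qquad\text{and}\qquad\int_{\{|a\wedge b|\le\theta^2\}}|a|\,dm\le\frac{C\theta}{\de^2}.
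\]
\end{lemma}

\begin{proof}
Let $\avg$ denote the average over $i$ and over the sign $\pm$. For any unit vector $v$,
\[
\avg\max\{1,|v\pm\theta e_i|\}\le1+\frac{\theta^2}2+\theta\avg|v_i|\le1+\frac{\theta^2}2+\frac\theta{\sqrt n}\le1+2\theta^2.
\]
As the energy is at most $9$, our hypothesis yields
\begin{align}
\int\big[\avg H(a\pm\theta\nab F_i,b)-H(a,b)\big]\,dm&\le20\theta^2,\label{eq:tilt1}\\
\int\big[\avg H(a,b\pm\theta\nab F_i)-H(a,b)\big]\,dm&\le20\theta^2.\label{eq:tilt2}
\end{align}
Both integrands are nonnegative by convexity. Since $\de^2\sqrt n=\de^{-248}$, the exceptional set of Lemma~\ref{lem:noncollapse} has $m$-measure at most $4\exp(\de^{-220}-\de^{-248}/48)\le\theta$. So, it is enough to consider points at which $\avg|\nab F_i|\ge\de^2/8$.

At such a point, $\avg|a\pm\theta\nab F_i|\ge\theta\de^2/8$. If, in addition, $|a|\le\theta^2$, the integrand in \eqref{eq:tilt1} is at least $\theta\de^2/8-3\theta^2\ge\theta\de^2/16$. This gives the first estimate. Next, because $\sum_i\ip a{\nab F_i}^2\le|a|^2$,
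\[
\avg|a\wedge(b\pm\theta\nab F_i)|\ge\theta\avg|a\wedge\nab F_i|\ge\theta|a|\Big(\frac{\de^2}8-\frac1{\sqrt n}\Big)\ge\frac{\theta\de^2}{16}|a|.
\]
Where $|a\wedge b|\le\theta^2$, the integrand in \eqref{eq:tilt2} is therefore at least $\theta\de^2|a|/16-\theta^2$, and the second estimate follows.
\end{proof}

\section{Oscillating Perturbations: Proof of Theorem~\ref{thm:main}}\label{sec:main}

We build the perturbation in $K$ stages, each of which raises the energy by $\kappa$. The parameters are
\[
\kappa:=\de^{108},\qquad K:=\lceil10/\kappa\rceil,\qquad J:=(13n)^K,\qquad\tau:=\frac1{2JK}.
\]
Observe that $K\log(1/\tau)\le C\de^{-216}\log n$. Hence,
\begin{equation}\label{eq:tau}
\tau^{-K}\le\exp(\de^{-220})\qquad\text{and}\qquad(1-\tau)^{JK}\ge1/2.
\end{equation}
Let $\Op_0:=\{(e_1,e_2)\}$, and let $\Op_{k+1}$ consist of the pairs in $\Op_k$ together with their $\theta$-tilts for $\theta\in\{\de^4,\de^{12},\de^{28}\}$. For $k\le K$, the set $\Op_k$ has at most $J$ elements.

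The perturbation has to be chosen before the map. For this reason, each stage contains a family of stripes, of relative width about $\tau$, for every pair in $\Op_k$.

\begin{proposition}\label{prop:induction}
Let $\mu\in\Prob(\R^n)$ be absolutely continuous with $\de^2n\le\Var(\mu)<\infty$. For each $k\in\{0,\dots,K\}$, there exist $h\in C^\infty(\R^n)$, a finite set $\We$ of Lipschitz functions on $\R^n$, and $r>0$ with the following properties:
\begin{enumerate}
\item[(i)] $\int h\,d\mu=0$ and $\|h\|_{L^\infty(\R^n)}<\frac\de4(1-\tau)^{-Jk}$;
\item[(ii)] $0\le w\le\tau^{-k}$ and $\frac12<\int w\,d\mu<\frac32$ for all $w\in\We$;
\item[(iii)] if $N\in\N$ and $F:\R^N\to\R^n$ is a $1$-Lipschitz map with $W_2(F_\#\gamma,(1+h)\mu)\le r$, then $F$ is admissible, $\int w(F)\,d\gamma\le3$ for all $w\in\We$, and
\begin{equation}\label{eq:goal}
\max\big\{\En(F,w,\xi,\zeta):w\in\We,\ (\xi,\zeta)\in\Op_k\big\}\ge k\kappa.
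\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:tau}, (i) implies that $|h|\le\de/2$. Since $\sqrt{\Var}$ and integrals of Lipschitz functions are continuous with respect to $W_2$, the first two assertions in (iii) follow from (i) and (ii) once $r$ is small. In particular, for $k=0$ we can take $h=0$ and $\We=\{1\}$. Suppose that $h$, $\We$, and $r$ have been found for some $k<K$, and set $\nu:=(1+h)\mu$. We construct $h'$, $\We'$, and $r'$ for $k+1$.

\smallskip
\emph{Step 1: the new perturbation.} List the elements of $\Op_k$, with repetitions, as $(\xi_j,\zeta_j)$ for $j=1,\dots,J$. Fix a smooth $2\pi$-periodic function $\chi:\R\to[0,1]$ with mean $\tau$ such that $\overline{\chi^2}$, the mean of $\chi^2$, is at least $\tau/2$.

Let $\ep\in(0,1)$ be a small number, with $4\ep\le r$. We write $O(\ep)$ for any quantity bounded by $\ep$ times a constant that depends only on $n$, $\chi$, and $\We$. Finitely many such terms occur below, and we take $\ep$ so small that each of them is at most $\kappa/2$ in absolute value.

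Choose $\alpha_j\in[1,2]$ and $\beta_j\ge1/\ep$ so that the $2J$ vectors $\alpha_j\xi_j$ and $\beta_j\zeta_j$ are linearly independent over $\mathbb Q$. (Choosing them one at a time, we only have to avoid countably many values.) For $\lambda>0$, define
\[
\chi_j(y):=\chi(\lambda\alpha_j\ip{\xi_j}y),\qquad s_j(y):=\cos(\lambda\beta_j\ip{\zeta_j}y),
\]
and
\[
h':=\frac h{(1-\tau)^J}\prod_{i=1}^J(1-\chi_i)+\frac\de8\sum_{j=1}^Js_j\,\chi_j\prod_{i\ne j}(1-\chi_i)-c_\lambda,
\]
where the constant $c_\lambda$ makes $\int h'\,d\mu=0$. Set $\nu':=(1+h')\mu$ and
\[
\We':=\We\cup\{w_j:w\in\We,\ 1\le j\le J\},\qquad w_j:=w\chi_j/\tau.
\]
The $J+1$ functions $\prod_i(1-\chi_i)$ and $\chi_j\prod_{i\ne j}(1-\chi_i)$ are nonnegative, and their sum is at most $1$. Thus,
\[
|h'+c_\lambda|\le\max\{(1-\tau)^{-J}\|h\|_{L^\infty},\de/8\}.
\]
As $\lambda\to\infty$, \eqref{eq:weyl} shows that $c_\lambda\to0$, that $\int w_j\,d\mu\to\int w\,d\mu$, and that $\nu'\to\nu$ weakly and with second moments, hence in $W_2$. It also shows that
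\[
\int s_jw_j\,d\nu'\longrightarrow\frac\de8\cdot\frac12\cdot\frac{\overline{\chi^2}}\tau\,(1-\tau)^{J-1}\int w\,d\mu\ge\frac\de{128}.
\]
We fix
\begin{equation}\label{eq:lambda}
\lambda\ge(1+e^{n/\ep^2})/\ep
\end{equation}
so large that $h'$ and $\We'$ satisfy (i) and (ii) for $k+1$, $W_2(\nu',\nu)\le\ep$, and all the integrals $\int s_jw_j\,d\nu'$ exceed $\de/150$. Then, we fix $r'\le\ep$ so small that every $1$-Lipschitz map $F$ with $W_2(F_\#\gamma,\nu')\le r'$ satisfies the first two assertions in (iii) for $\We'$, and also
\begin{equation}\label{eq:sees}
\int s_j(F)\,w_j(F)\,d\gamma\ge\frac\de{200}\qquad\forall\,w\in\We,\ 1\le j\le J.
\end{equation}
Let $F$ be such a map. It remains to prove \eqref{eq:goal} for $k+1$.

\smallskip
\emph{Step 2: comparison with a smoother map.} Let $G$ be given by Lemma~\ref{lem:scale}. Since $W_2(G_\#\gamma,\nu)\le4\ep\le r$, property (iii) at stage $k$ applies to $G$. In particular, there exist $w\in\We$ and $j$, fixed from now on, such that
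\begin{equation}\label{eq:start}
\En(G,w,\xi_j,\zeta_j)\ge k\kappa.
\end{equation}
The measures $m:=w(G)\gamma$ and $m':=w_j(F)\gamma$ have mass at most $3$. Given unit vectors $\xi$ and $\zeta$, write
\[
a:=\nab\ip\xi G,\quad b:=\nab\ip\zeta G,\quad a':=\nab\ip\xi F,\quad b':=\nab\ip\zeta F,
\]
and $\omega:=(a,a\wedge b)$, $\omega':=(a',a'\wedge b')$. By a \emph{test field}, we mean a function $z$ of $(a,b)$ whose supremum norm and Lipschitz constant on $\{|a|,|b|\le1\}$ are bounded in terms of $\de$ alone. We claim that, for test fields with values in the appropriate spaces,
\begin{equation}\label{eq:weak0}
\int\ip{\omega'}z\,w(F)\,d\gamma=\int\ip\omega z\,dm+O(\ep),
\end{equation}
and that, when $(\xi,\zeta)=(\xi_j,\zeta_j)$,
\begin{align}
\int\ip{\omega'}z\,dm'&=\int\ip\omega z\,dm+O(\ep),\label{eq:weak1}\\
\int s_j(F)\ip{b'}z\,dm'&=O(\ep).\label{eq:weak2}
\end{align}

On the three left-hand sides, we may replace the factor $w(F)$ by $w(G)$ at a cost $O(\ep)$. The field $Z:=w(G)z$ satisfies $\|Z\|_{1,2}\le C_*(1+\|D^2G\|_2)$, with $C_*$ depending only on $n$ and $\We$. So, by Lemma~\ref{lem:scale} and \eqref{eq:lambda},
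\begin{equation}\label{eq:small}
\big(\|F-G\|_2+1/\lambda\big)\|Z\|_{1,2}=O(\ep).
\end{equation}
To prove \eqref{eq:weak1}, define
\[
f:=\frac1\tau\int_0^{\ip\xi F}\chi(\lambda\alpha_jt)\,dt.
\]
As $\chi$ has mean $\tau$, we have $|f-\ip\xi F|\le2\pi/\lambda$. Moreover, $\tau^{-1}\chi_j(F)\,\omega'=(\nab f,\nab f\wedge b')$, and
\[
\nab f-a=\nab(f-\ip\xi G),\qquad\nab f\wedge b'-a\wedge b=\nab(f-\ip\xi G)\wedge b'+a\wedge\nab\ip\zeta{F-G}.
\]
Since $a$ and $b'$ are gradients of $1$-Lipschitz functions, \eqref{eq:weak1} follows from \eqref{eq:ibp1}, \eqref{eq:ibp2}, and \eqref{eq:small}. The same argument with $f=\ip\xi F$ gives \eqref{eq:weak0}. Finally, letting $S:=\sin(\lambda\beta_j\ip\zeta F)$, we compute that
\[
\chi_j(F)s_j(F)\,b'=\nab\bigg(\frac{\chi_j(F)S}{\lambda\beta_j}\bigg)-\frac{\alpha_j}{\beta_j}\chi'(\lambda\alpha_j\ip\xi F)\,S\,a'.
\]
The first term is handled by \eqref{eq:ibp1} and \eqref{eq:small}, and the second is bounded by $2\ep\|\chi'\|_{L^\infty}$. This proves \eqref{eq:weak2}.

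For a vector or tensor $v$, let $[v]:=v/\max\{|v|,\kappa/12\}$. Then, $|[v]|\le1$ and $\ip v{[v]}\ge|v|-\kappa/12$. Using \eqref{eq:weak0} with $z=[\omega]+(0,[a\wedge b])$, we get
\begin{equation}\label{eq:lsc}
\En(F,w,\xi,\zeta)\ge\En(G,w,\xi,\zeta)-\kappa\qquad\text{for all unit vectors }\xi,\zeta.
\end{equation}
From here on, $(\xi,\zeta)=(\xi_j,\zeta_j)$. Using the same test field in \eqref{eq:weak1} and recalling \eqref{eq:start}, we get
\begin{equation}\label{eq:gain}
\En(F,w_j,\xi,\zeta)\ge(k-1)\kappa+\int D\,dm',\qquad\text{where }D:=|\omega'|-\ip{\omega'}{[\omega]}\ge0.
\end{equation}

\smallskip
\emph{Step 3: the energy increases.} Assume, to the contrary, that the energy of $F$ is smaller than $(k+1)\kappa$ for all weights in $\We'$ and all pairs in $\Op_{k+1}$. By \eqref{eq:gain},
\begin{equation}\label{eq:deficit}
\int D\,dm'\le2\kappa.
\end{equation}
Let $\theta\in\{\de^4,\de^{12},\de^{28}\}$. By \eqref{eq:start}, \eqref{eq:lsc}, and \eqref{eq:gain}, no $\theta$-tilt increases $\En(G,w,\xi,\zeta)$ or $\En(F,w_j,\xi,\zeta)$ by more than $2\kappa\le\theta^2$. In view of \eqref{eq:tau}, we can apply Lemma~\ref{lem:tilt} to $G$ with $\theta=\de^{12}$, and to $F$ with $\theta=\de^4$ and $\theta=\de^{28}$. This yields
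\begin{equation}\label{eq:three}
\int_{\{|a\wedge b|\le\de^{24}\}}|a|\,dm\le C\de^{10},\qquad m'(\{|a'|\le\de^8\})\le C\de^2,\qquad m'(\{|a'|\le\de^{56}\})\le C\de^{26}.
\end{equation}
We shall deduce that $F$ cannot satisfy \eqref{eq:sees}.

Let $\varphi$ be the function of $|a\wedge b|$ that equals $0$ on $[0,\de^{24}/2]$, equals $1$ on $[\de^{24},\infty)$, and is affine in between. By \eqref{eq:deficit}, \eqref{eq:weak1} with $z=(1-\varphi)[\omega]$, and the first bound in \eqref{eq:three},
\[
\int(1-\varphi)|\omega'|\,dm'\le2\kappa+\int(1-\varphi)|\omega|\,dm+O(\ep)\le C\de^{10}.
\]
Since $|\omega'|\ge|a'|$, the second bound in \eqref{eq:three} then gives
\begin{equation}\label{eq:cutoff}
\int(1-\varphi)\,dm'\le C\de^2+C\de^{-8}\de^{10}\le C\de^2.
\end{equation}

Where $\varphi>0$, let $e:=a/|a|$ and $b^\perp:=b-\ip be e$. There, $|a||b^\perp|\ge\de^{24}/2$, so both factors are at least $\de^{24}/2$. Therefore, $Y:=\varphi\,b^\perp/|b^\perp|^2$, extended by zero, is a test field, and
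\[
\ip Yb=\varphi,\qquad\ip Ya=0,\qquad|Y|\le2\de^{-24}.
\]
Consider a point at which $\varphi>0$ and $|a'|>\de^{56}$, and let $e':=a'/|a'|$. At this point, $[\omega]=\omega/|\omega|$, whence
\[
\bigg|\frac\omega{|\omega|}-\frac{\omega'}{|\omega'|}\bigg|^2=\frac{2D}{|\omega'|}\le2\de^{-56}D.
\]
The first components of these two unit vectors have norm at least $1/\sqrt2$. Dividing each vector by the norm of its first component, we obtain $(e,e\wedge b)$ and $(e',e'\wedge b')$. Thus,
\[
|e\wedge(b-b')|\le|e\wedge b-e'\wedge b'|+|e-e'|\le C\de^{-28}\sqrt D.
\]
As $Y$ is orthogonal to $e$, it follows that $|\ip Y{b-b'}|\le|Y||e\wedge(b-b')|\le C\de^{-52}\sqrt D$. Where $|a'|\le\de^{56}$, we simply use that $|\ip Y{b-b'}|\le4\de^{-24}$. By \eqref{eq:deficit}, the Cauchy--Schwarz inequality, and the third bound in \eqref{eq:three},
\begin{equation}\label{eq:rigid}
\int|\ip Y{b-b'}|\,dm'\le C\de^{-52}\sqrt\kappa+C\de^{-24}\de^{26}\le C\de^2.
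\end{equation}
Now, multiply the identity
\[
1=(1-\varphi)+\ip Y{b-b'}+\ip Y{b'}
\]
by $s_j(F)$ and integrate with respect to $m'$. From \eqref{eq:sees}, \eqref{eq:cutoff}, \eqref{eq:rigid}, and \eqref{eq:weak2}, we conclude that $\de/200\le C\de^2$ with $C$ universal. This is impossible for $n\ge n_0$, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu_\de$ be the image of $\mu$ under $y\mapsto\de y$, and apply Proposition~\ref{prop:induction} to $\mu_\de$ with $k=K$. For a map as in (iii), the left-hand side of \eqref{eq:goal} is at most $9$ by \eqref{eq:energy}, whereas $K\kappa\ge10$. So, no such map exists:
\begin{equation}\label{eq:far}
W_2(G_\#\gamma_N,(1+h)\mu_\de)>r\qquad\text{for all }N\in\N\text{ and all $1$-Lipschitz }G:\R^N\to\R^n.
\end{equation}
Define $q(y):=-\log(1+h(\de y))$. Then, $e^{-q}\mu\in\Prob(\R^n)$, and $|q|\le\de$ because $|h|\le\de/2$.

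Suppose that $F_\#\gamma_N=e^{-q}\mu$ and $\Lip(F)\le1/\de$. If $N$ is finite, $G=\de F$ contradicts \eqref{eq:far}. If $N=\infty$, let $G_M$ be the conditional expectation of $\de F$ given the first $M$ coordinates. Then, $G_M$ has a $1$-Lipschitz version on $\R^M$, and $G_M\to\de F$ in $L^2(\gamma_\infty)$. This contradicts \eqref{eq:far} for $M$ large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wiener}]
Choose $n_k\ge n_0$, $k\ge1$, with $\sum_kn_k^{-1/500}\le\ep$, and let $q_k$ be given by Theorem~\ref{thm:main} for $\mu=\gamma_{n_k}$. Write $\R^\infty=\prod_k\R^{n_k}$, and set $q(y^1,y^2,\dots):=\sum_kq_k(y^k)$. The $k$-th marginal of $e^{-q}\gamma_\infty$ is $e^{-q_k}\gamma_{n_k}$. Hence, any $F$ that takes $\gamma_\infty$ to $e^{-q}\gamma_\infty$ satisfies $\Lip(F)>n_k^{1/500}$ for every $k$.
\end{proof}

\section{One Extra Variable: Proofs of Theorems~\ref{thm:cube} and~\ref{thm:upper}}\label{sec:upper}

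To prove Theorem~\ref{thm:cube}, we bisect the target repeatedly, as in \cite{RY}, and we cut the source into boxes of matching mass. After $k$ bisections, the target boxes have sides of order $2^{-k/n}$, while the source boxes can be kept at the larger scale $2^{-k/(n+1)}$. This gain, which also underlies Kaufman's singular map of a cube onto a square \cite{Kau}, pays for the transitions between boxes. The point that needs care is that the transition regions must be sent to measures with small density. The following lemma provides the building block.

\begin{lemma}\label{lem:block}
Let $\eta,\sigma\in(0,1/2]$ and $i,j\in\{1,\dots,n+1\}$. For $|t|\le1-\sigma$, there exist maps $\Psi_t:I^{n+1}\to I^{n+1}$, depending continuously on $t$, such that:
\begin{enumerate}
\item[(a)] $\Psi_t=\Id$ on $\partial I^{n+1}$, and $\Lip(\Psi_t)\le C(\sqrt n+1/\eta)/\sigma$ with $C$ universal;
\item[(b)] $\Psi_t$ maps each of the two boxes $(1-\eta)I^{n+1}\cap\{\pm(x_j-(1-\eta)t)\ge0\}$ affinely and bijectively onto the corresponding box $I^{n+1}\cap\{\pm x_i\ge0\}$;
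\item[(c)] the image under $\Psi_t$ of the Lebesgue measure on $I^{n+1}\setminus(1-\eta)I^{n+1}$ has density at most $8n\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\in[0,1]$, we define two homeomorphisms $R_s$ and $S_s$ of $I^{n+1}$. If $i=j$, let $R_s=\Id$. Otherwise, $R_s$ moves the pair $(x_j,x_i)$ counterclockwise along the square $\{\max(|x_i|,|x_j|)=\text{const}\}$ by the fraction $s/4$ of its perimeter, and fixes the other coordinates. Thus, $R_1$ is the quarter turn $(x_j,x_i)\mapsto(-x_i,x_j)$. The map $R_s$ is $1$-homogeneous and preserves both the volume and the $\ell^\infty$-norm. Hence, it preserves the surface measure on $\partial I^{n+1}$.

Let $\psi:I\to I$ be the map that is affine on $[-1,t]$ and on $[t,1]$, with $\psi(\pm1)=\pm1$ and $\psi(t)=0$. Its slopes lie in $[1/2,1/\sigma]$. Let $S_s$ replace $x_i$ by $(1-s)x_i+s\psi(x_i)$, and set $\Theta_s:=S_s\circ R_s$. Then, $(s,x)\mapsto\Theta_s(x)$ is $C/\sigma$-Lipschitz, and $\Theta_s$ takes the surface measure on $\partial I^{n+1}$ to at most twice that measure.

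Let $g$ be the piecewise affine function on $[1-\eta,1]$ that equals $1$ at the endpoints and $1-1/(2n)$ at the midpoint. Define $\Psi_t(x):=\Theta_1(x/(1-\eta))$ on $(1-\eta)I^{n+1}$, and
\[
\Psi_t(ru):=g(r)\,\Theta_{(1-r)/\eta}(u)\qquad\text{for }r\in[1-\eta,1],\ u\in\partial I^{n+1}.
\]
Property (b) is immediate. Property (a) follows from $|g'|=1/(n\eta)$, since $r$ is a $1$-Lipschitz function of $x=ru$ and $u$ is a locally $C\sqrt n$-Lipschitz one. In these coordinates, the Lebesgue measure is $r^n\,dr\,du$. The map $g$ is two-to-one and $g^n\ge1/2$, so $g$ takes $r^n\,dr$ on $[1-\eta,1]$ to at most $4n\eta\,r^n\,dr$. For each fixed $r$, the variable $u$ contributes a factor of at most $2$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
All volumes $|\cdot|$ and densities refer to the uniform probability measures, and boxes have sides parallel to the axes. Let $\mathcal Q_k$ be the partition of $I^n$ into $2^k$ boxes obtained by $k$ bisections, running through the coordinates cyclically. For $Q\in\mathcal Q_k$, let $\ell_Q:Q\to I^n$ be the coordinatewise increasing affine bijection. We construct Lipschitz maps $T_k:I^{n+1}\to I^n$, measures $\nu_k$ on $I^n$, and boxes $E_Q\subset I^{n+1}$, $Q\in\mathcal Q_k$, with disjoint interiors, such that:
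\begin{enumerate}
\item $T_k=\pi$ on $\partial I^{n+1}$, and on each $E=E_Q$ we have $T_k=\ell_Q^{-1}\circ\pi\circ\ell_E$ for some affine bijection $\ell_E:E\to I^{n+1}$;
\item $T_k$ takes the restriction of $\mu$ to the complement of $\bigcup_QE_Q$ to $\nu-\nu_k$, and $\nu_k(Q)=\mu(E_Q)$;
\item the density of $\nu-\nu_k$ is at most $\frac1{4A}\sum_{l=1}^kl^{-2}$; in particular, that of $\nu_k$ lies in $[1/(2A),A]$;
\item the ratio between any two sides of $E_Q$ is at most $4A^4$.
\end{enumerate}
We start with $T_0=\pi$, $\nu_0=\nu$, and $E_{I^n}=I^{n+1}$. Suppose that stage $k$ is complete, and fix $Q\in\mathcal Q_k$ and $E=E_Q$. By (2) and (3),
\begin{equation}\label{eq:volumes}
\frac{|Q|}{2A^2}\le|E|\le A^2|Q|.
\end{equation}
Let $i\le n$ be the coordinate along which $Q$ is next bisected, into halves $Q_\pm$. Let $j$ be the coordinate of $I^{n+1}$ that corresponds under $\ell_E$ to a longest side of $E$. We apply Lemma~\ref{lem:block} with
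\[
\sigma:=\frac1{2A^4},\qquad\eta:=\frac1{32nA^4(k+1)^2},
\]
and we set $T_{k+1}:=\ell_Q^{-1}\circ\pi\circ\Psi_t\circ\ell_E$ on $E$, with $t$ to be chosen. Outside the boxes $E_Q$, we let $T_{k+1}:=T_k$. By (a), $T_{k+1}$ is continuous.

Let $E':=\ell_E^{-1}((1-\eta)I^{n+1})$. By (b), $E'$ is the union of two boxes $E_\pm$, on which $T_{k+1}$ has the form required in (1), with targets $Q_\pm$. Let $\nu^t$ be the image under $T_{k+1}$ of the restriction of $\mu$ to $E\setminus E'$. By (c) and \eqref{eq:volumes}, its density is at most
\[
8n\eta A\frac{|E|}{|Q|}\le\frac1{4A(k+1)^2}.
\]
Define $\nu_{k+1}:=\nu_k-\nu^t$ on $Q$. Then, (3) holds for $k+1$, and $\nu_{k+1}(Q)=\mu(E')$, for every $t$.

The measures $\nu^t$ are weakly continuous in $t$ and have uniformly bounded densities, so $\nu_{k+1}(Q_-)$ is a continuous function of $t$. Furthermore,
\[
\frac{\nu_{k+1}(Q_\pm)}{\nu_{k+1}(Q)}\ge\frac1{4A^2}\qquad\text{and}\qquad\frac{\mu(E_\pm)}{\mu(E')}\le A^2\,\frac{1\mp t}2.
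\]
Hence, $\mu(E_-)-\nu_{k+1}(Q_-)$ is nonpositive at $t=-1+\sigma$ and nonnegative at $t=1-\sigma$. We choose $t$ to be a zero of this function and set $E_{Q_\pm}:=E_\pm$, which gives (2). Property (4) persists, because we have cut a longest side into two parts of relative length at least $\sigma/2=1/(4A^4)$. This completes the construction.

By (4) and \eqref{eq:volumes}, $\Lip(\ell_E)\le CA^52^{k/(n+1)}$. Also, $\Lip(\ell_Q^{-1})\le2^{1-k/n}$ and $\Lip(\Psi_t)\le CnA^8(k+1)^2$. Consequently, on $E$,
\[
\Lip(T_{k+1})\le CnA^{13}(k+1)^2\,2^{-\frac k{n(n+1)}}\le CA^{13}n^5.
\]
By induction, all the maps $T_k$ satisfy this bound on $I^{n+1}$. Since $|T_{k+1}-T_k|\le\diam Q$ for $Q\in\mathcal Q_k$, they converge uniformly to a map $F$ with the same Lipschitz bound and boundary values. Finally, by (1) and (2), $(T_k)_\#\mu$ and $\nu$ are absolutely continuous and give the same mass to each $Q\in\mathcal Q_k$. Letting $k\to\infty$, we see that $F_\#\mu=\nu$.
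\end{proof}

In the whole space, we first move the correct amount of mass into each cube of a suitable partition, and then we apply Theorem~\ref{thm:cube} cube by cube.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The map $T$ in \eqref{eq:caff} takes $e^{-q\circ T}\gamma_n$ to $e^{-V-q}\,dx$. So, it suffices to consider a target $\rho\gamma_n$ with $1/A\le\rho\le A$. In this proof, $C$ denotes constants depending only on $A$.

\smallskip
\emph{Step 1: a coarse density.} Partition $\R^n$ into the maximal dyadic cubes $Q$ that satisfy $\diam(Q)(1+\max_Q|y|)\le1$. On each of them, the Gaussian density varies by a factor of at most $e$. By maximality, $\diam(Q)\ge1/(6(1+|y|))$ for all $y\in Q$. Denoting the side of $Q$ by $l_Q$, define
\[
\tilde\rho(y):=\frac1A+c_Q\min\bigg\{1,\frac{4n\dist(y,\partial Q)}{l_Q}\bigg\}\qquad\text{for }y\in Q,
\]
where $c_Q\ge0$ is determined by $\int_Q\tilde\rho\,d\gamma_n=\int_Q\rho\,d\gamma_n$. The minimum equals $1$ on at least half of $Q$, so $c_Q\le2eA$. Thus, $\tilde\rho$ is locally Lipschitz,
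\[
1/A\le\tilde\rho\le C,\qquad\text{and}\qquad|\nab\tilde\rho(y)|\le Cn^{3/2}(1+|y|).
\]

\smallskip
\emph{Step 2: the angular marginal.} Let $p(r)=c_nr^{n-1}e^{-r^2/2}$ be the density of $|y|$ under $\gamma_n$, and let $\Phi(r):=\int_0^rp$. Notice that $\Phi(1)<1/2$. For $r\ge0$ and $u\in\mathbb S^{n-1}$, set
\[
\bar\rho(u):=\int_0^\infty\tilde\rho(su)p(s)\,ds,\qquad f(ru):=\frac1A+\Big(\bar\rho(u)-\frac1A\Big)\frac{\min\{r,1\}}{\int_0^\infty\min\{s,1\}p(s)\,ds}.
\]
Then, $f\gamma_n$ and $\tilde\rho\gamma_n$ have the same angular marginal, $1/A\le f\le C$, and $\Lip(f)\le Cn^{5/2}$. We have $D^2\log P_tf\le A|D^2P_tf|\Id$, and \eqref{eq:OU} gives
\[
\int_0^\infty\sup_{\R^n}|D^2P_tf|\,dt\le C\int_0^1\min\bigg\{\frac{n^{5/2}}{\sqrt s},\frac1s\bigg\}\,ds\le C\log n.
\]
By Theorem~\ref{thm:heat}, an $n^C$-Lipschitz map takes $\gamma_n$ to $f\gamma_n$.

\smallskip
\emph{Step 3: transport along rays.} Define $R=R(r,u)$ by
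\begin{equation}\label{eq:balance}
\int_0^R\tilde\rho(su)p(s)\,ds=\int_0^rf(su)p(s)\,ds.
\end{equation}
The same identity holds for the integrals over $(R,\infty)$ and $(r,\infty)$. The map $ru\mapsto R(r,u)u$ is locally Lipschitz away from the origin and takes $f\gamma_n$ to $\tilde\rho\gamma_n$. Since $p$ is log-concave, two applications of Theorem~\ref{thm:1D} show that $1/C\le\partial_rR\le C$. So, the ratios $R/r$ and $p(R)/p(r)$ lie in $[1/C,C]$. By \eqref{eq:balance}, so do $\Phi(R)/\Phi(r)$ and $(1-\Phi(R))/(1-\Phi(r))$. Differentiating the two forms of \eqref{eq:balance} in $u$, we obtain that, almost everywhere,
\[
p(r)|\nab_uR|\le Cn^{5/2}\min\bigg\{\int_0^{\max\{r,R\}}s(1+s)p(s)\,ds,\ \int_{\min\{r,R\}}^\infty s(1+s)p(s)\,ds\bigg\}.
\]
As $(-\log p)''\ge1$, the measure $p\,dr$ is a $1$-Lipschitz image of $\gamma_1$, and therefore $\min\{\Phi,1-\Phi\}\le Cp$. If $\Phi(r)\le1/2$, then $r\le\sqrt{2n}$, and the first integral is at most $C\sqrt n\,rp(r)$. If $\Phi(r)>1/2$, then $r>1$. In this case, we use that $s(1+s)\le1+2s^2$ and
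\[
\int_x^\infty s^2p(s)\,ds=xp(x)+n(1-\Phi(x))
\]
to see that the second integral is at most $Cn\,rp(r)$. In both cases, $|\nab_uR|\le Cn^{7/2}r$. Hence, the map $ru\mapsto R(r,u)u$ is $Cn^{7/2}$-Lipschitz.

\smallskip
\emph{Step 4: transport within cubes.} Let $\upsilon$ be the uniform probability measure on $I$, which is a $1$-Lipschitz image of $\gamma_1$. By Steps 2 and 3, an $n^C$-Lipschitz map takes $\gamma_{n+1}$ to $(\tilde\rho\gamma_n)\otimes\upsilon$ on $\R^n\times I$. For each cube $Q$, the restriction of this measure to $Q\times I$ and the restriction of $\rho\gamma_n$ to $Q$ have the same mass, and their normalized densities lie in $[1/C,C]$. Since $l_Q\le1$, Theorem~\ref{thm:cube} gives, after rescaling $Q$, a $Cn^5$-Lipschitz map $Q\times I\to Q$ that takes the former to the latter. All these maps coincide with the projection on $\partial Q\times I$. They therefore define a $Cn^5$-Lipschitz map on $\R^n\times I$ that takes $(\tilde\rho\gamma_n)\otimes\upsilon$ to $\rho\gamma_n$. Composing the two maps concludes the proof.
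\end{proof}

\end{document}
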